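\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{length}

\title{Signatures of cycles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hodge theory predicts the number of negative eigenvalues of the intersection form on middle-dimensional cycles of a smooth proper variety. We prove congruences toward this prediction in characteristic $p$, without lifting the variety to characteristic zero. For odd $p$, the prediction holds modulo $4$ when the middle cohomology is spanned by cycles. Over finite fields it holds modulo $2$ when the variety satisfies the Tate conjecture. In particular, the Euler form of such a variety has positive determinant. No projectivity is needed for odd $p$; an appendix proves the second congruence for projective varieties when $p=2$.
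\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the signature of the intersection form on algebraic cycles. Let $X$ be a smooth proper variety of dimension $n=2m$ over an algebraically closed field. Write $N^i$ for the rational vector space of codimension $i$ cycles modulo numerical equivalence, and $\nu(X)$ for the number of negative eigenvalues of the form
\[Q(x,y)=(-1)^m\,x\cdot y\]
on $N^m$. Suppose for a moment that $X$ is a complex projective variety whose middle cohomology is spanned by cycles. The Hodge--Riemann relations then say that $\nu(X)$ equals the alternating sum of Betti numbers
\[\beta(X)=b_{n-2}-b_{n-4}+b_{n-6}-\cdots.\]
For surfaces this is the Hodge index theorem.

In characteristic $p$, the substitute for the Hodge--Riemann relations is Grothendieck's standard conjecture of Hodge type~\cite{groth}. Much of the progress on it passes through characteristic zero. Milne~\cite{milne} deduced it for abelian varieties from the Hodge conjecture for complex abelian varieties of CM type. Ancona~\cite{ancona} proved it for abelian fourfolds, and further cases appear in~\cite{agugliaro,iik}. The work closest to ours is that of Ancona and Marmora~\cite{am}, who obtained the predicted signature modulo $4$ for varieties over finite fields that admit a CM lifting.

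A related question was raised by Liu, Shen and Zhang~\cite{lsz}, as a geometric analogue of the Cartan determinant conjecture. They ask whether the Euler form on the numerical Grothendieck group has positive determinant. For smooth projective varieties they prove this in odd dimension, and they deduce it in even dimension from the standard conjecture of Hodge type.

We will prove the following statements, in which $X$ is not assumed to lift.
\begin{enumerate}
\item If $p$ is odd and $H^n(X)$ is spanned by cycles, then $\nu(X)\equiv\beta(X)\pmod 4$.
\item If $X$ is defined over a finite field and satisfies the Tate conjecture in codimension $m$, then $\nu(X)\equiv\beta(X)\pmod 2$. When $p=2$ we require $X$ to be projective.
\item If the hypothesis of (1) or (2) also holds in the codimensions below $m$, then the Euler form of $X$ has positive determinant.
\end{enumerate}
These results do not prove the standard conjecture, and they answer the question of~\cite{lsz} only under the stated hypotheses. On the other hand, for odd $p$ they apply to non-projective varieties, about which the standard conjecture says nothing. They also allow torsion in crystalline cohomology and a non-degenerate Hodge spectral sequence.

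Our strategy is the one introduced in~\cite{ancona} and used in~\cite{am}: we determine a rational quadratic form at the finite primes, and apply reciprocity to learn about the real place. In those papers the local information comes from comparison with a lifting. Here we express it through Betti numbers and the Euler characteristics $\chi(X,\Omega^i)$. The latter appear once at the prime $2$ and once at the prime $p$, and the two contributions cancel.

Sections \ref{sec:cycles} and \ref{sec:forms} collect what we need about cycles and about quadratic forms. In \S\ref{sec:two} we study the cup product at $2$ by means of the Wu class, and in \S\ref{sec:p} we study it at $p$ by means of the Nygaard filtration. The main theorems and their consequences are in \S\ref{sec:main}. Appendix~\ref{sec:pencils} treats characteristic two by a different argument, based on Lefschetz pencils.

\section{Cycles and the Euler form}\label{sec:cycles}

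Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We write $W=W(k)$ and $K=W[1/p]$, with Frobenius automorphism $\sigma$. Unless we say otherwise, $X$ is smooth, proper and connected of dimension $n=2m$ over $k$. We set
\[r_i=\dim N^i,\qquad h^{i,j}=\dim H^j(X,\Omega^i),\qquad \chi^i=\chi(X,\Omega^i),\]
and we write $e=\sum(-1)^jb_j=\sum(-1)^i\chi^i$ for the Euler characteristic. Serre duality gives $\chi^{n-i}=\chi^i$.

We use $\ell$-adic cohomology for $\ell\ne p$ and crystalline cohomology. In each theory we again write $Q$ for $(-1)^m$ times the cup product on $H^n(X)(m)$. The following facts are known.
\begin{enumerate}
\item[(C1)] Integral cohomology in degree $n$, modulo torsion, is a self-dual lattice for $Q$. Cycle classes are compatible with intersection numbers, and a crystalline cycle class of codimension $m$ is fixed by $\varphi_m=p^{-m}\varphi$, where $\varphi$ is the crystalline Frobenius~\cite{gm,gros}.
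\item[(C2)] The Betti numbers are the same in all these theories. If $X$ is defined over $\F_q$, so is the characteristic polynomial of the $q$-Frobenius on $H^j$. It has rational coefficients, and its complex roots have absolute value $q^{j/2}$~\cite{weil2,km,cls}.
\item[(C3)] The slopes of $\varphi$ on $H^j_\crys$ are symmetric under $s\mapsto j-s$. Hence $\det\varphi$ has valuation $jb_j/2$, and $b_j$ is even for odd $j$. In the proper case this is due to Suh~\cite{suh}.
\end{enumerate}
By (C3) and Poincar\'e duality,
\begin{equation}\label{eq:beta}
\beta(X)\equiv (b_n-e)/2\pmod 2.
\end{equation}

\begin{defn}
We say that $X$ is \textbf{algebraic in codimension $i$} if $r_i=b_{2i}$. Suppose that $k=\overline{\F}_p$ and that $X$ is defined over $\F_q$. We say that $X$ is \textbf{Tate in codimension $i$} if exactly $r_i$ eigenvalues of the $q$-Frobenius on $H^{2i}$, counted with multiplicity, are $q^i$ times a root of unity.
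\end{defn}

The second condition is Tate's conjecture on the order of the pole of the zeta function, over all sufficiently divisible extensions of $\F_q$. The remaining eigenvalues are non-real and occur in conjugate pairs. Thus either condition implies that
\begin{equation}\label{eq:parity}
r_i\equiv b_{2i}\pmod 2.
\end{equation}

The \textbf{Euler form} is $\chi(E,F)=\sum(-1)^j\dim\operatorname{Ext}^j(E,F)$. We write $\det\chi_X$ for its determinant on the numerical Grothendieck group. The next calculation is from~\cite[\S2]{lsz}.

\begin{prop}\label{prop:euler}
The sign of $\det\chi_X$ is $(-1)^{\nu(X)+r_0+\dots+r_{m-1}}$.
\end{prop}
\begin{proof}
Riemann--Roch holds for smooth proper varieties~\cite[\S18.3]{fulton}. It identifies the rational Euler form with the form $\int x^\vee y\operatorname{td}(X)$ on $\bigoplus N^i$, where $x^\vee=(-1)^ix$ for $x\in N^i$. Multiplication by $\operatorname{td}(X)$ is unipotent, so we may omit it. What remains is the orthogonal sum of $Q$ and, for each $i<m$, a hyperbolic symmetric form on $N^i\oplus N^{n-i}$ of rank $2r_i$.
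\end{proof}

Finally, we recall how $\nu(X)$ is related to the standard conjecture. Suppose that $X$ has an ample class $L$, and that it is algebraic in all codimensions $i\le m$, or Tate in all of them. Then the cycles of codimension $i$ span $H^{2i}(X)(i)$, or respectively the part of it where the eigenvalues of Frobenius are roots of unity. Hard Lefschetz~\cite{weil2} and Poincar\'e duality therefore show that $L^{n-2i}\colon N^i\to N^{n-i}$ is bijective. This gives an orthogonal decomposition
\[N^m=\bigoplus_{i\le m}L^{m-i}P^i,\qquad \dim P^i=r_i-r_{i-1},\]
into primitive parts. Let $w_i$ be the number of negative eigenvalues of the form $(-1)^iL^{n-2i}xy$ on $P^i$. The standard conjecture of Hodge type asserts that every $w_i$ is zero, and this is known for $i\le1$. Counting signs on each summand, we find that
\begin{equation}\label{eq:defect}
\nu(X)=(r_{m-1}-r_{m-2}+\cdots)+\sum_{i\le m}(-1)^{m-i}w_i.
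\end{equation}

\section{Quadratic forms}\label{sec:forms}

The material in this section is classical. All forms are symmetric and nondegenerate, over fields of characteristic zero, and their determinants are taken modulo squares. For an application of the first lemma to Frobenius, see~\cite{ej}.

\begin{lem}\label{lem:isometry}
Let $g$ be an isometry of a form $T$, with characteristic polynomial $P$. If $P(1)P(-1)\ne0$, then $\det T=P(1)P(-1)$.
\end{lem}
\begin{proof}
The eigenvalues of $g$ occur in pairs $\alpha\neq\alpha^{-1}$, so $\det g=1$ and $\det(g-g^{-1})=P(1)P(-1)$. The form $T(x,(g-g^{-1})y)$ is alternating and nondegenerate, so its determinant is a square.
\end{proof}

A vector $w$ in a self-dual $\Z_2$-lattice is \textbf{characteristic} if $(x,x)\equiv(x,w)\pmod2$ for all $x$. The residue of $(w,w)$ modulo $8$ does not depend on the choice of $w$.

\begin{lem}\label{lem:dyadic}
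Let $w$ be a characteristic vector of a self-dual $\Z_2$-lattice of rank $b$. Then $(w,w)$ is congruent modulo $8$ to the oddity in the sense of~\cite[Ch.~15, \S5]{cs}, and the determinant is congruent to $(-1)^{(b-(w,w))/2}$ modulo $4$.
\end{lem}
\begin{proof}
Both claims are compatible with orthogonal sums. The lattice is a sum of lattices $\langle u\rangle$, with $u$ a unit, and of even planes. For $\langle u\rangle$, the oddity, the determinant and $(w,w)$ are all $u$. An even plane has oddity $0$ and determinant $-1$ or $3$, and we may take $w=0$.
\end{proof}

For the rest of the section $p$ is odd. Given two $W$-lattices $\Lambda,\Lambda'$ in a $K$-vector space, we put
\[d(\Lambda,\Lambda')=\len\Lambda/(\Lambda\cap\Lambda'),\qquad
\ind(\Lambda,\Lambda')=d(\Lambda,\Lambda')-d(\Lambda',\Lambda).\]

\begin{lem}\label{lem:distance}
Let $\Lambda,\Lambda',\Lambda''$ be self-dual lattices in a quadratic space $V$ over $K$.
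\begin{enumerate}
\item We have $d(\Lambda,\Lambda'')\equiv d(\Lambda,\Lambda')+d(\Lambda',\Lambda'')\pmod 2$.
\item Let $B\subset V$ be totally isotropic, and let $\overline\Lambda$ be the self-dual lattice $(\Lambda\cap B^\perp)/(\Lambda\cap B)$ in $B^\perp/B$. Then
\[d(\Lambda,\Lambda')\equiv d(\overline\Lambda,\overline{\Lambda'})+\ind(\Lambda\cap B,\Lambda'\cap B)\pmod2.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta\colon O(V)\to\Z/2$ be the valuation of the spinor norm. Since $k$ is algebraically closed and $p$ is odd, all self-dual lattices in $V$ are isometric. We claim that
\[d(\Lambda,g\Lambda)\equiv\theta(g)\pmod 2.\]
The group $O(\Lambda)$ is generated by reflections in vectors of unit norm, so it lies in the kernel of $\theta$. By the Cartan decomposition, we may therefore assume that $g$ multiplies the vectors of some hyperbolic pairs $x_i,y_i$ in $\Lambda$ by $p^{a_i},p^{-a_i}$ and fixes their orthogonal complement. Both sides are then congruent to $\sum a_i$. This proves the claim, and (1) follows.

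For (2), write $\Lambda$ as the orthogonal sum of the hyperbolic lattice on $\Lambda\cap B$ and a copy of $\overline\Lambda$, and do the same for $\Lambda'$. This shows that $\Lambda'=g\Lambda$ for some $g$ preserving $B$. The spinor norm of such a $g$ is $\det(g|_B)$ times that of the isometry it induces on $B^\perp/B$. Now apply the claim in $V$ and in $B^\perp/B$.
\end{proof}

We can now state reciprocity in the form in which we will use it.

\begin{prop}\label{prop:recip}
Let $N$ be a rational quadratic space. Suppose that $N\otimes\Q_\ell$ has a self-dual lattice for every $\ell\ne p$, and that $N\otimes K$ has a self-dual lattice $\Lambda$. Let $w$ be a characteristic vector of the lattice at $2$, and let $\sigma$ act on $N\otimes K$ through $K$. Then
\[\sig N\equiv(w,w)+4\,d(\Lambda,\sigma^{-1}\Lambda)\pmod8.\]
\end{prop}
\begin{proof}
The oddity formula~\cite[Ch.~15, \S5]{cs} says that the signature plus the sum of the $\ell$-excesses over odd primes $\ell$ is congruent to the oddity modulo $8$. The $\ell$-excess is additive. It is $0$ for a space with a self-dual lattice, and $4$ for $\ell$ times an anisotropic unimodular plane. By Lemma~\ref{lem:dyadic}, it remains to show that the $p$-excess is $4\,d(\Lambda,\sigma^{-1}\Lambda)$.

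The map $\sigma$ permutes the self-dual lattices and preserves $d$. By Lemma~\ref{lem:distance}(1), the parity of $d(\Lambda,\sigma^{-1}\Lambda)$ is therefore independent of $\Lambda$. The existence of $\Lambda$ shows that $\det N$ has even valuation at $p$. Diagonalizing $N\otimes\Q_p$, we see that there are two cases.

In the first, $N\otimes\Q_p$ has a self-dual lattice. The excess is $0$, and we may take $\Lambda$ to be stable under $\sigma$.

In the second, $N\otimes\Q_p$ is the sum of such a space and $p$ times an anisotropic unimodular plane. The excess is $4$. Over $K$ the plane has a basis of isotropic vectors $x,y$ which are interchanged by $\sigma$, with $(x,y)$ of valuation $1$. The lattice spanned by $x$ and $y/p$ is self-dual, and it has distance $1$ from its image under $\sigma^{-1}$.
\end{proof}

\section{The cup product at \texorpdfstring{$2$}{2}}\label{sec:two}

In this section and the next, $p$ is odd. Both local computations involve the integer
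\[s(X)=\sum_{i<m}(m-i)\chi^i.\]

\begin{prop}\label{prop:two}
The lattice $H^n(X,\Z_2(m))/\mathrm{torsion}$ has a characteristic vector $w$ with
\[Q(w,w)\equiv e+4s(X)\pmod 8.\]
Its determinant with respect to $Q$ is congruent to $(-1)^{\beta(X)}$ modulo $4$.
\end{prop}
\begin{proof}
We use Wu's formula in \'etale cohomology, which is due to Urabe~\cite{urabe}; see also~\cite{feng}. It says that the total Wu class $v\in H^*(X,\Z/2)$ satisfies $\operatorname{Sq}(v)=c(T_X)\bmod2$. Thus $v_n$ is given by the same polynomial in Chern classes as for a stably complex manifold. Lift this polynomial to a homogeneous polynomial $U$ with integer coefficients, and let $w=U(c(T_X))$. Since $x^2=v_nx$ for $x\in H^n(X,\Z/2)$, the class $w$ is characteristic.

The Hattori--Stong theorem~\cite{hattori,stong} says that the integrality conditions coming from Riemann--Roch, applied to polynomials in the exterior powers of the tangent bundle, characterize the Chern numbers of stably complex manifolds. These conditions hold on $X$. Hence there is a closed stably complex manifold $M$ with the same Chern numbers as $X$.

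On $M$ the class $U(c(T_M))$ is characteristic too. Its square is congruent to $\sig M$ modulo $8$ by van der Blij's lemma~\cite[II.5.2]{mh}. By Hirzebruch's signature theorem~\cite{hirz}, $\sig M$ is the value at $y=1$ of the $\chi_y$-genus. Since these are statements about Chern numbers, we obtain
\[w\cdot w\equiv\sum_i\chi^i\pmod8.\]
Moreover, $\chi^i=\chi^{n-i}$ gives
\[(-1)^m\sum_i\chi^i-e=4(-1)^m\sum_{\substack{i<m\\ m-i\text{ odd}}}\chi^i\equiv4s(X)\pmod 8.\]
This proves the first statement. The second follows from Lemma~\ref{lem:dyadic} and~\eqref{eq:beta}.
\end{proof}

\section{The cup product at \texorpdfstring{$p$}{p}}\label{sec:p}

Let $\Lambda_j=H^j_\crys(X/W)/\mathrm{torsion}$. Our goal is to compute the parity of
\[\kappa(X)=d(\Lambda_n,\varphi_m^{-1}\Lambda_n).\]
When there is no torsion and the Hodge spectral sequence degenerates, $\kappa(X)$ is determined by the Hodge numbers, by the theorem of Mazur and Ogus. In general we have to work with complexes.

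Let $\cN^i$, for $i\in\Z$, be the Nygaard filtration of the de Rham--Witt complex of $X$. Let $R=W[u,t]/(ut-p)$, graded by $\deg u=1$ and $\deg t=-1$. The \textbf{gauge} of $X$ is the complex of graded $R$-modules
\[G=\bigoplus_i R\Gamma(X,\cN^i),\]
on which $t$ acts by the inclusions and $u$ by multiplication by $p$. We need the following properties; see~\cite{fj}, \cite[\S8.1]{bms} and \cite[\S\S3.3, 4.2]{bhatt}.
\begin{enumerate}
\item[(G1)] $G$ is a perfect complex, with a graded-commutative product.
\item[(G2)] The part of $G\otimes^L_Rk$ of graded degree $i$ is $R\Gamma(X,\Omega^i)[-i]$, up to Frobenius twist. This identification respects products.
\item[(G3)] Each graded piece of $G[1/t]$ is $R\Gamma_\crys(X/W)$. The divided Frobenius $p^{-i}\varphi$ gives a semilinear isomorphism from the piece of $G[1/u]$ of degree $i$ to $R\Gamma_\crys(X/W)$.
\end{enumerate}

The ring $R$ is a graded local domain with residue field $k$. We may therefore represent $G$ by a minimal complex of graded free modules, whose differential vanishes modulo $(u,t)$. By (G2), the term $G^j$ has $h^{i,j-i}$ generators of degree $i$.

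\begin{lem}\label{lem:pairing}
The module $G^{2n}$ is free on one generator of degree $n$. The product is represented by a graded-symmetric chain map $G\otimes_RG\to G^{2n}[-2n]$ which pairs $G^j$ perfectly with $G^{2n-j}$.
\end{lem}
\begin{proof}
The first statement holds because $h^{n,n}=1$. The differential into $G^{2n}$ vanishes, since $R$ is a domain and $H^{2n}_\crys[1/p]\ne0$. Hence projection to $G^{2n}[-2n]$ is a chain map. Compose it with the product, and represent the result by a chain map. As $2$ is invertible, we can average to make this map symmetric. Modulo $(u,t)$ it is the Serre duality pairing, so it is perfect by Nakayama's lemma.
\end{proof}

\begin{prop}\label{prop:p}
We have
\[\kappa(X)\equiv s(X)+\sum_{j<n}\frac{(n-j)b_j}{2}\pmod2.\]
\end{prop}
\begin{proof}
Let $C$, $C'$ and $V$ be the pieces of degree $m$ of $G[1/t]$, $G[1/u]$ and $G[1/p]$. Thus $C$ and $C'$ are complexes of lattices in the complex of $K$-vector spaces $V$. By (G3), the images of $H^j(C)$ and $H^j(C')$ in $H^j(V)$ are $\Lambda_j$ and $\varphi_m^{-1}\Lambda_j$. Also by (G3), the torsion submodules of $H^j(C)$ and $H^j(C')$ have the same length.

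A generator $x$ of $G^j$ of degree $i$ contributes the basis vector $t^{i-m}x$ to $C^j$, and the basis vector $u^{m-i}x=p^{m-i}t^{i-m}x$ to $C'^j$. Therefore
\begin{equation}\label{eq:terms}
d(C^n,C'^n)=\sum_{i<m}(m-i)h^{i,n-i},\qquad
\ind(C^j,C'^j)=\sum_i(m-i)h^{i,j-i}.
\end{equation}

By Lemma~\ref{lem:pairing}, $C^n$ and $C'^n$ are self-dual for the same symmetric form on $V^n$. The space of boundaries $B\subset V^n$ is totally isotropic, and $B^\perp$ is the space of cocycles. Lemma~\ref{lem:distance}(2) gives
\begin{equation}\label{eq:reduce}
\kappa(X)\equiv d(C^n,C'^n)+\ind(C^n\cap B,C'^n\cap B)\pmod2.
\end{equation}

To find the last term, compare the complex
\[C^0\to\dots\to C^{n-1}\to C^n\cap B\]
with its primed version. Its cohomology is $H^j(C)$ in degrees $j<n$, and the torsion of $H^n(C)$ in degree $n$. The alternating sum of the indices of the terms equals the alternating sum of the indices of the cohomology lattices, corrected by the differences between the lengths of the torsion submodules. These differences are zero. By (C3),
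\[\ind(\Lambda_j,\varphi_m^{-1}\Lambda_j)=(n-j)b_j/2.\]
Hence
\[\ind(C^n\cap B,C'^n\cap B)\equiv\sum_{j<n}\sum_i(m-i)h^{i,j-i}+\sum_{j<n}\frac{(n-j)b_j}{2}\pmod 2.\]
In the double sum, Serre duality replaces the terms with $i>m$ and $j<n$, up to sign, by the terms with $i<m$ and $j>n$. The terms with $i<m$ and $j=n$ are supplied by~\eqref{eq:terms}. Together they add up to $s(X)$ modulo $2$, and~\eqref{eq:reduce} gives the result.
\end{proof}

\begin{eg}\label{eg:k3}
For $\PP^2$ we have $s=1$, and so $\kappa$ is even. For a K3 surface we have $s=2$, and so $\kappa$ is odd. If its Picard number is $22$, the proof of Proposition~\ref{prop:recip} shows that $N^1\otimes\Q_p$ has no self-dual lattice. This is familiar from the work of Artin and Ogus on supersingular K3 surfaces~\cite{artin,ogus}.
\end{eg}

\section{Signatures}\label{sec:main}

We now assemble the local computations. Choose cycles representing a basis of $N^m$. Their intersection matrix is invertible, so in each cohomology theory, with coefficient field $F$, their classes give an isometric embedding
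\begin{equation}\label{eq:embed}
N^m\otimes F\hookrightarrow H^n(X)(m).
\end{equation}

\begin{thm}\label{thm:four}
Let $X$ be a smooth proper connected variety of dimension $2m$ over an algebraically closed field of odd characteristic. If $X$ is algebraic in codimension $m$, then
\[\nu(X)\equiv\beta(X)\pmod4.\]
\end{thm}
\begin{proof}
Since $r_m=b_n$, the maps~\eqref{eq:embed} are isomorphisms. In the crystalline case $\varphi_m$ corresponds to $\sigma$. By (C1), Proposition~\ref{prop:recip} applies to $(N^m,Q)$. Using Propositions \ref{prop:two} and \ref{prop:p}, we obtain
\begin{align*}
b_n-2\nu(X)&\equiv e+4s(X)+4\kappa(X)\\
&\equiv e+\sum_{j<n}2(n-j)b_j\\
&= b_n+\sum_{j<n}2\big((-1)^j+n-j\big)b_j\pmod 8.
\end{align*}
For odd $j$, the coefficient of $b_j$ is divisible by $4$ and $b_j$ is even, so the term vanishes. For $j=2i$, the coefficient is $2+4(m-i)\equiv2(-1)^{m-i}$ modulo $8$. Thus $b_n-2\nu(X)\equiv b_n-2\beta(X)\pmod 8$.
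\end{proof}

\begin{eg}
For the supersingular K3 surfaces of Example~\ref{eg:k3}, the form $Q$ has signature $20$. The prime $2$ contributes $e+4s=32$, and the prime $p$ contributes the missing $4$ modulo $8$.
\end{eg}

Now let $k=\overline\F_p$. Choose $q$ so that $X$ and our chosen cycles are defined over $\F_q$. By (C2), the characteristic polynomial of Frobenius on $H^n(X)(m)$ has the form $(x-1)^{r_m}P(x)$, where $P\in\Q[x]$ is the same in every theory.

\begin{thm}\label{thm:two}
Let $X$ be a smooth proper connected variety of dimension $2m$ over $\overline\F_p$ which is Tate in codimension $m$. If $p=2$, assume that $X$ is projective. Then
\[\det(N^m,Q)=(-1)^{\beta(X)}P(1)P(-1)\quad\text{in }\Q^\times/\Q^{\times2},\]
and $\nu(X)\equiv\beta(X)\pmod2$.
\end{thm}
\begin{proof}
The roots of $P$ lie on the unit circle, and by hypothesis none of them is $\pm1$. They occur in conjugate pairs, so $P(1)$ and $P(-1)$ are positive. The second statement therefore follows from the first.

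Put $D=\det(N^m,Q)\,P(1)P(-1)$. We use crystalline cohomology of the model over $\F_q$, so that the $q$-Frobenius is linear. In each theory, Frobenius is an isometry of the orthogonal complement of~\eqref{eq:embed}, with characteristic polynomial $P$. By Lemma~\ref{lem:isometry}, the determinant of $Q$ on all of $H^n(X)(m)$ is $D$, modulo squares of the coefficient field.

Suppose that $p$ is odd. By (C1), $D$ has even valuation at every prime. This includes $p$, because $W(\F_q)$ is unramified over $\Z_p$. Hence $D$ or $-D$ is a rational square. Proposition~\ref{prop:two} shows that the sign is $(-1)^{\beta(X)}$.

If $p=2$, Proposition~\ref{prop:pencil} shows that $(-1)^{\beta(X)}D$ is a square in $\Q_\ell$ for every odd $\ell$. It is therefore a square in $\Q$.
\end{proof}

The first consequence concerns the question of Liu, Shen and Zhang.

\begin{cor}
Let $X$ be smooth, proper and connected of dimension $2m$ over $k$. Then $\det\chi_X>0$ in each of the following cases.
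\begin{enumerate}
\item $p$ is odd and $X$ is algebraic in all codimensions $i\le m$.
\item $k=\overline\F_p$, $X$ is Tate in all codimensions $i\le m$, and either $p$ is odd or $X$ is projective.
\end{enumerate}
\end{cor}
\begin{proof}
By the two theorems and~\eqref{eq:parity}, we have $\nu(X)\equiv r_0+\dots+r_{m-1}\pmod2$. Apply Proposition~\ref{prop:euler}.
\end{proof}

The second restricts the ways in which the standard conjecture could fail. It follows from the two theorems and~\eqref{eq:defect}.

\begin{cor}\label{cor:standard}
Let $X$ be smooth, projective and connected of dimension $2m$ over $k$, with any polarization.
\begin{enumerate}
\item If $p$ is odd and $X$ is algebraic in all codimensions $i\le m$, then $\sum(-1)^iw_i$ is divisible by $4$.
\item If $k=\overline\F_p$ and $X$ is Tate in all codimensions $i\le m$, then $\sum w_i$ is even.
\end{enumerate}
\end{cor}

\begin{eg}
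For a fourfold only $w_2$ can be nonzero. Suppose that $P^2$ contains a positive definite subspace of codimension $c$, so that $w_2\le c$. Then the standard conjecture of Hodge type holds for $X$ if $c\le3$ in case (1) of Corollary~\ref{cor:standard}, and if $c\le1$ in case (2). In particular, it holds in case (1) whenever $b_4\le b_2+3$.
\end{eg}

\begin{rmk}
The completions of a rational form at the finite primes determine its signature only modulo $8$. Thus this method cannot improve the modulus in Theorem~\ref{thm:four}. To improve the modulus in Theorem~\ref{thm:two}, one would need the Hasse invariants of the complement of~\eqref{eq:embed}, and these are not determined by $P$.
\end{rmk}

\appendix
\section{Lefschetz pencils}\label{sec:pencils}

When $p=2$, the argument of \S\ref{sec:two} is not available. We replace it by a computation of the determinant at every prime $\ell\ne p$, which works in all characteristics. The use of Lefschetz pencils to compute determinants of cohomology is well established; compare~\cite{saito}. We do not claim priority for the following statement.

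\begin{prop}\label{prop:pencil}
If $X$ is smooth and projective of dimension $2m$ and $\ell\ne p$, then the determinant of $Q$ on $H^{2m}(X,\Q_\ell(m))$ is $(-1)^{\beta(X)}$ modulo squares.
\end{prop}

\subsection{Transvections on the sphere}

Let $F=\Q_\ell$, and let $E$ be a symplectic $F$-vector space of dimension $2g$. Let $\cE$ be a symplectic local system with fiber $E$ on the complement $j\colon U\hookrightarrow S^2$ of the points $1,\dots,r$ of the real line. Trivialize it on the upper half plane. We assume that the monodromy around the point $i$ is
\[T_i(x)=x+c\langle x,\delta_i\rangle\delta_i,\]
where $c\in F^\times$ is independent of $i$, and the $\delta_i$ are nonzero and span $E$.

\begin{lem}\label{lem:sphere}
If $r$ is even, the form on $H=H^1(S^2,j_*\cE)$ has rank $r-4g$ and square determinant.
\end{lem}
\begin{proof}
There are no invariants or coinvariants, so the rank is given by the Euler characteristic. By duality, $H$ is the image of $H_1(U,\cE)$ in Borel--Moore homology, with the intersection form.

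Define $\partial\colon F^r\to E$ by $\partial a=\sum a_i\delta_i$, and let $Z=\ker\partial$. Join a base point in the upper half plane to the punctures by straight segments. An element $a\in Z$ defines a Borel--Moore cycle, with coefficient $a_i\delta_i$ on the $i$th segment. Choose $y_i$ with $(T_i-1)y_i=a_i\delta_i$. Up to a common sign, this cycle is homologous to the compact cycle made of loops around the punctures with coefficients $y_i$. Every compact cycle is homologous to a combination of such loops, so $Z$ maps onto $H$.

To intersect two cycles, represent the first by loops based above and to the left of all the punctures. Represent the second by segments based at the same height on the right. The stem of the $i$th loop crosses the $j$th segment exactly when $i>j$. The small circle around $i$ crosses the $i$th segment once, and $c\langle y_i,\delta_i\rangle=a_i$. Hence the intersection form pulls back to the restriction to $Z$ of
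\[A(a,a')=\lambda\sum_ia_ia_i'+\varepsilon\sum_{i>j}\langle\delta_i,\delta_j\rangle a_ia'_j,\]
where $\lambda=\pm c^{-1}$ and $\varepsilon=\pm1$ depend only on orientation conventions. We have
\[\det A=\lambda^r,\qquad A(a,a')-A(a',a)=\varepsilon\langle\partial a,\partial a'\rangle.\]
In particular $\det A$ is a square, and $A(a,a')=A(a',a)$ whenever $a\in Z$.

The radical of $A|_Z$ is the kernel of $Z\to H$, which has dimension $2g$. Extend a basis of it first to $Z$ and then to $F^r$. The matrix of $A$ becomes
\[\begin{pmatrix}0&0&M\\0&A_H&*\\M^{T}&*&*\end{pmatrix},\]
where $M$ is square of size $2g$ and $A_H$ is the form on $H$. Its determinant is $\det(M)^2\det A_H$, so $\det A_H$ is a square.
\end{proof}

\subsection{The induction}

Let $[X]$ be the class of the cup product on middle cohomology in the Witt ring of $\Q_\ell$, modulo the square of the fundamental ideal. Such a class is determined by the parity of the rank and the signed determinant. We write an integer $a$ for $a\langle1\rangle$, so that $4=0$.

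\begin{proof}[Proof of Proposition~\ref{prop:pencil}]
By~\eqref{eq:beta}, it suffices to prove that
\begin{equation}\label{eq:witt}
[X]=(-1)^me(X).
\end{equation}
This is additive over connected components and is clear for $m=0$. We use induction on $m$.

Blowing up a point adds $-1$ to $[X]$ and $2m-1$ to $e(X)$. Since $(-1)^m(2m-1)\equiv-1\pmod4$, this does not affect~\eqref{eq:witt}. We may therefore assume that $e(X)$ is even.

Choose a general Lefschetz pencil of hypersurface sections of large even degree $d$. Let $B$ be its base locus, and let $f\colon\widetilde X\to\PP^1$ be the resulting fibration of the blow-up along $B$. Let $Y$ be a smooth fiber and $r$ the number of singular fibers. Then
\[e(X)+e(B)=e(\widetilde X)=2e(Y)+r.\]
Adjunction shows that $d^2$ divides $e(B)$, and $e(Y)$ is even because $Y$ has odd dimension. Thus $r$ is even and $r\equiv e(X)+e(B)\pmod4$.

Since the fibers have odd dimension, Picard--Lefschetz theory applies in every characteristic; see \cite[\S\S4--5]{weil1} and \cite[\S4]{weil2}. The monodromy is tame. At each critical value it acts by $x\mapsto x\pm t_\ell(\gamma)\langle x,\delta\rangle\delta$, where $t_\ell$ is the tame character and the sign depends only on $m$. The vanishing cycles $\delta$ are conjugate up to sign, and they are nonzero because $d$ is large. Their span $E$ is nondegenerate by hard Lefschetz. The sheaves $R^if_*\Q_\ell$ are constant for $i\ne n-1$, and $R^{n-1}f_*\Q_\ell$ is the orthogonal sum of a constant sheaf and the sheaf $j_*\cE$ of vanishing cycles.

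The image of the Gysin map from $Y$ is totally isotropic in $H^n(\widetilde X)$. Its orthogonal complement is the kernel of restriction to $Y$. By the Leray spectral sequence, the quotient of the latter by the former is $H^1(\PP^1,j_*\cE)$, with its cup product up to sign.

Lift the critical values to characteristic zero. Since $\cE$ is tame, it lifts as well, with the same cohomology and cup product; see \cite[Exp.~XIII]{sga1}. Over $\mathbb C$, the positively oriented loops around the punctures all have the same image under $t_\ell$. We are therefore in the situation of Lemma~\ref{lem:sphere}. The rank $r-4g$ is even, so neither the sign of the form nor a choice of trivialization of $\Q_\ell(1)$ affects its determinant. It follows that
\[[\widetilde X]=r=(-1)^m\big(e(X)+e(B)\big),\]
where the second equality uses that $r$ is even.

Finally, the blow-up formula gives $[\widetilde X]=[X]-[B]$, and the inductive hypothesis gives $[B]=(-1)^{m-1}e(B)$. This proves~\eqref{eq:witt}.
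\end{proof}

\end{document}
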